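\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakso}{\mathfrak{so}}
\newcommand{\frakgl}{\mathfrak{gl}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[Transfers of $K$-types by a Thom current]{Transfers of $K$-types
on local theta lifts by a Thom current}
\author{Claude}
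\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loke, Ma and Tang that a derived
Zuckerman functor carries the theta lift of the trivial character of
$\Sp(p,\bbR)$ from $\rO(n,m)$ to $\rO(n+r,m-r)$. The isomorphism is
explicit: it is multiplication by the Kudla--Millson cocycle, which
commutes with the whole Weyl algebra up to coboundaries. We also prove
directly that the common annihilator of these lifts is a maximal ideal.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the two transfer theorems of Loke, Ma
and Tang \cite{LMT}. They assert that derived Zuckerman functors move
certain local theta lifts from one real form of an orthogonal group to
another. We obtain the isomorphism by multiplying with a single
differential form.

Fix $p\ge1$ and an even integer $N=n+m$. Put $\frakg=\frakso(N,\bbC)$,
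$K_{n,m}=\rO(n)\times\rO(m)$ and
$K_{n,r,r'}=\rO(n)\times\rO(r)\times\rO(r')$. Let $\theta_p^{n,m}(1)$ be
the $(\frakg,K_{n,m})$-module obtained by lifting the trivial character
of $\Sp(p,\bbR)$ to $\rO(n,m)$. Its normalization is that of \cite{LMT}
and is recalled in Section~\ref{S3}. The triple $(p,n,m)$ is in the
\emph{stable range} if $2p\le\min(n,m)$ and $2p<\max(n,m)$. This forces
$N\ge4p+2$.

For $0<r<m$, let $\Gamma^i$ denote restriction from $K_{n,m}$ to
$K_{n,r,m-r}$, followed by the $i$-th derived Zuckerman functor from
$K_{n,r,m-r}$ to $K_{n+r,m-r}$. We write $\rho_k$ for the half sum of the
positive roots of $\frakso(k)$, and $\bfone_k=(1,\dots,1)\in\bbZ^k$. The
main result is Theorem~1.1 of \cite{LMT}.

\begin{thm}\label{T11}
Let $(p,n,m)$ be in the stable range, with $N=n+m$ even, and let $0<r<m$.
\begin{enumerate}[(i)]
\item For $m-r<2p$, the module $\Gamma^{pr}\theta_p^{n,m}(1)$ vanishes.
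\item For $m-r\ge2p$, there is an isomorphism of
$(\frakg,K_{n+r,m-r})$-modules
$\Gamma^{pr}\theta_p^{n,m}(1)\simeq\theta_p^{n+r,m-r}(1)$.
\item The modules $\theta_p^{a,b}(1)$ with $a+b=N$ and $a,b\ge2p$ share
one annihilator in $U(\frakg)$, namely the maximal ideal with
infinitesimal character $\rho_N-p\bfone_{N/2}$.
\item Let $a=a_1+a_2$ and $b=b_1+b_2$, with $a\le b$. Let $\pi_a$ and
$\pi_b$ be irreducible modules of $(\frakso(a,\bbC),K_{a_1,a_2})$ and
$(\frakso(b,\bbC),K_{b_1,b_2})$. If $\pi_a\boxtimes\pi_b$ is a quotient of
$\theta_p^{a_1+b_1,a_2+b_2}(1)$, then their infinitesimal characters have
the form
\begin{align}
(\lambda,\rho_{a-2p})&\longleftrightarrow(\lambda,\rho_{b-2p}),
&&\lambda\in\bbC^p,&&\text{if }a\ge2p,\label{eq1}\\
\lambda&\longleftrightarrow
\bigl(\lambda,\rho_{b-a}-\tfrac{2p-a}{2}\bfone_{\frac{b-a}2}\bigr),
&&\lambda\in\bbC^{[a/2]},&&\text{if }a<2p.\label{eq2}
\end{align}
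\end{enumerate}
\end{thm}

An irreducible representation $\mu$ of $\rO(r')$ lifts to a unitary lowest
weight module $L(\mu)$, possibly zero, of the double cover of
$\Sp(p,\bbR)$. Let $\theta_p^{n,r}(L(\mu))$ be its lift to $\rO(n,r)$,
again normalized as in \cite{LMT}. Theorem~1.2 of that paper follows from
the theorem above.

\begin{thm}\label{T12}
Let $(p,n,r+r')$ be in the stable range, with $n+r+r'$ even, and let
$0<t<r$. The $pt$-th derived Zuckerman functor from $K_{n,t,r-t}$ to
$K_{n+t,r-t}$ sends $\theta_p^{n,r}(L(\mu))$ to zero if $r+r'-t<2p$, and
to $\theta_p^{n+t,r-t}(L(\mu))$ otherwise.
\end{thm}

Both theorems are proved in Section~\ref{S3}. We do not revisit their
application to cohomologically induced modules in
\cite[Theorem~1.4]{LMT}.

The idea of the proof of (ii) is as follows. The Fock model for
$\rO(n,m)$ consists of distributions on $N\times p$ matrices. It is
generated over the Weyl algebra by the delta function of the last $m$
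rows. To pass from $\rO(n+r,m-r)$ to $\rO(n,m)$ one has to insert a delta
function in $pr$ more variables $y$. Multiplication by $\delta(y)$ does
not commute with differentiation. Multiplication by the closed current
$\delta(y)\,dy$ does, up to exact terms. Letting the choice of $y$ vary
over a Grassmannian, we get a map of Weyl algebra modules into the $pr$-th
Zuckerman module. It descends to the theta lifts, and a comparison of
eigenvalues shows that it becomes bijective there.

We now compare this with earlier work. Transfers of $K$-types are studied
in \cite{W2} and \cite{WZ}. The proof in \cite{LMT} first computes the
$K$-types of $\Gamma^{pr}\theta_p^{n,m}(1)$, using unitarity. It then
identifies the module by a uniqueness lemma, which rests on \cite{Lo} and
on the representation theory of $\rO(n,1)$. Ma \cite{Ma} found a shorter
and more general identification through the action of $U(\frakg)^K$. It
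uses a theorem of Helgason and Shimura, and Harish-Chandra's theorem that
this action determines an irreducible module. The $K$-types are supplied
there by Vogan--Zuckerman theory \cite{VZ}. Since we write down the
isomorphism, we need no uniqueness theorem, no unitary structure and no
computation of the cohomology of the branching summands. In \cite{LMT} the
maximality in (iii) is quoted from Trapa \cite{T}; see also \cite{LS} for
maximal ideals arising from dual pairs. Here it is proved by applying a
Pfaffian to a highest weight vector.

Several ingredients are borrowed. The cocycle is due to Kudla and Millson
\cite{KM}, who also proved that the lowering operators of
$\mathfrak{sp}(p)$ send it to coboundaries. Its relation to Thom forms is
developed in \cite{Ga} and \cite{Br}. Actions of associative algebras on
Zuckerman modules are treated in \cite{Ki}. The arguments for (i) and for
Theorem~\ref{T12} follow \cite{LMT}. Lemma~\ref{L31} is a see-saw argument
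of the kind used in \cite{Ma}. Proposition~\ref{P32} is a shortened form of
the weight argument in \cite[Proposition~3.2]{LMT}, which goes back to
\cite{VZ}. To our knowledge, the map of Proposition~\ref{P33} and the proof
of Proposition~\ref{P34} are new.

\section{The Zuckerman functors}

This section fixes notation and records the standard facts that we use.

\subsection{Weights and harmonics}\label{S21}
Let $\rd_k$ be the determinant character of $\rO(k)$. An infinitesimal
character for $\rO(k)$ is a character of
$Z_k=U(\frakso(k,\bbC))^{\rO(k)}$. We regard it as a vector in
$\bbC^{[k/2]}$, up to permutations and sign changes. Partitions have at
most $p$ parts, $|\lambda|$ is the size of $\lambda$, and $S_\lambda$ is
the Schur functor.

Let $k\ge2p$. We write $F^k_\lambda$ for the irreducible representation of
$\rO(k)$ of highest weight $\lambda$ that occurs in
$(\bbC^k)^{\otimes|\lambda|}$. The irreducible representations with the
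same infinitesimal character are $F_\lambda^k$ and $\rd_kF^k_\lambda$.
These two are isomorphic if $k=2p$ and $\lambda_p>0$.

On $k\times p$ matrices $(x_{i\alpha})$, the operators
\begin{equation}\label{eq3}
q_{\alpha\beta}=\sum_ix_{i\alpha}x_{i\beta},\quad
\Delta_{\alpha\beta}=\sum_i\partial_{i\alpha}\partial_{i\beta},\quad
D_{\alpha\beta}=\sum_ix_{i\alpha}\partial_{i\beta}
+\tfrac k2\delta_{\alpha\beta}
\end{equation}
span a copy of $\frakg'=\mathfrak{sp}(p,\bbC)$ commuting with $\rO(k)$.
The $D_{\alpha\beta}$ span $\frakgl(p)$. Identify polynomials with
$S(\bbC^k\otimes\bbC^p)$, and let $\calH_k$ be the common kernel of the
$\Delta_{\alpha\beta}$. Let $E\subset\bbC^k$ be an isotropic $p$-plane. By
\cite{KaV} and \cite{H},
\begin{equation}\label{eq4}
\begin{gathered}
S(\bbC^k\otimes\bbC^p)=\bbC[q_{\alpha\beta}]\otimes\calH_k,\\
\calH_k=\bigoplus_\lambda F^k_\lambda\otimes S_\lambda\bbC^p\ \supseteq\
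S(E\otimes\bbC^p)=\bigoplus_\lambda S_\lambda E\otimes S_\lambda\bbC^p.
\end{gathered}
\end{equation}
Choose an isotropic $p$-plane $E^*$ dual to $E$. Let
$\eta_E\in\frakso(k,\bbC)$ act by $1$ on $E$, by $-1$ on $E^*$, and by $0$
on $(E\oplus E^*)^\perp$. The $\lambda$-th summand of $\calH_k$ has degree
$|\lambda|$, so \eqref{eq4} gives the following.
\begin{quote}
$(*)$\quad The largest eigenvalue of $\eta_E$ on $F^k_\lambda$ is
$|\lambda|$. Its eigenspace is the irreducible $\GL(E)$-module
$S_\lambda E$, on which the orthogonal group of $(E\oplus E^*)^\perp$ acts
trivially.
\end{quote}

For every $k\ge0$ we also have the correspondence of infinitesimal
characters \cite{H}, \cite{Pz}. The algebra $Z_k$ and the center $Z'$ of
$U(\frakg')$ have the same image in the Weyl algebra of $k\times p$
matrices. A character of this image gives characters $\xi$ of $Z_k$ and
$\xi'$ of $Z'$, and
\begin{equation}\label{eq5}
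\xi=(\xi',\rho_{k-2p})\ \text{ if }k\ge2p,\qquad
\xi'=(\xi,\,p-\tfrac k2,\,p-\tfrac k2-1,\dots)\ \text{ if }k<2p.
\end{equation}
The last string ends in $1$ or $\frac12$.

\subsection{Zuckerman functors}\label{S22}
From now on
\[
n'=n+r,\qquad m'=m-r,\qquad H=\rO(n').
\]
Let $\frakp=\bbC^n\otimes\bbC^r$ be the complement of
$\frakso(n)\oplus\frakso(r)$ in $\frakso(n',\bbC)$, and let $R(H)$ be the
space of $H$-finite functions on $H$. For a $(\frakg,K_{n,r,m'})$-module
$X$, the module $\Gamma^iX$ is the cohomology of the relative Lie algebra
complex
\[
C^i(X)=\Hom_{K_{n,r}}\bigl(\wedge^i\frakp,\ R(H)\otimes X\bigr)
\]
of $(\frakso(n',\bbC),K_{n,r})$, acting on $R(H)$ by right translation.
The group $H$ acts on the complex by left translation, $\rO(m')$ acts
through $X$, and $u\in U(\frakg)$ acts by
\begin{equation}\label{eq6}
(uc)(h)=\bigl(\Ad(h^{-1})u\bigr)\,c(h).
\end{equation}
See \cite{DV} and \cite[Chapter~6]{W1}. This description has three
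immediate consequences.
\begin{enumerate}[(a)]
\item An $\rO(N)$-stable ideal of $U(\frakg)$ that annihilates $X$ also
annihilates $\Gamma^iX$.
\item An irreducible $K_{n',m'}$-module $F$ occurs in $C^i(X)$ with
multiplicity $\dim\Hom_{K_{n,r,m'}}(\wedge^i\frakp\otimes F,X)$.
\item $\Gamma^i$ commutes with twisting by $\rd_{n'}$.
\end{enumerate}

\section{Proofs of Theorems \ref{T11} and \ref{T12}}\label{S3}

We begin with a model of the theta lift. Let $\calD$ be the algebra of
polynomial differential operators on $N\times p$ matrices. It contains
$\frakg$, as vector fields, and $\frakg'$, as in \eqref{eq3}. Let
$\omega_{n,m}$ be the $\calD$-module of distributions on
$\bbR^{N\times p}$ generated by the delta function of the last $m$ rows,
with the natural action of $K_{n,m}$. A Fourier transform in those rows
identifies it, up to a character of the cover of $K_{n,m}$, with the Fock
model of the pair $(\Sp(p,\bbR),\rO(n,m))$. The full theta lift of the
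trivial character is therefore
\[
\Theta^{n,m}=\omega_{n,m}/\frakg'\omega_{n,m}.
\]
In the stable range it is irreducible (\cite{Lo}, \cite[Theorem~A]{LM}),
and the normalized lift is $\theta_p^{n,m}(1)=\rd_n^p\,\Theta^{n,m}$.

Its $K$-types are well known, and we recall how they arise. Suppose
$n,m\ge2p$, and put
$\calH_m^*=\{f(\partial)\delta:f\in\calH_m\}\subset\omega_{0,m}$. By
\eqref{eq4}, the $\frakg'$-module $\omega_{n,0}$ is induced from $\calH_n$
over the parabolic subalgebra spanned by the $D_{\alpha\beta}$ and
$\Delta_{\alpha\beta}$. Likewise
$\omega_{0,m}=\bbC[\Delta_{\alpha\beta}]\otimes\calH^*_m$. Hence the
$\frakg'$-coinvariants of $\omega_{n,m}=\omega_{n,0}\otimes\omega_{0,m}$
are the $\frakgl(p)$-coinvariants of $\calH_n\otimes\calH_m^*$. Since
$\frakgl(p)$ acts semisimply, the quotient map restricts to an isomorphism
\begin{equation}\label{eq7}
(\calH_n\otimes\calH_m^*)^{\frakgl(p)}\ \xrightarrow{\ \sim\ }\
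\Theta^{n,m}
=\bigoplus_{\kappa+\frac n2\bfone_p=l+\frac m2\bfone_p}
F^n_\kappa\boxtimes F^m_l .
\end{equation}

Let $I$ be the kernel of $U(\frakg)\to\calD/\frakg'\calD$. It is an
$\rO(N)$-stable two-sided ideal, and it annihilates $\Theta^{a,b}$
whenever $a+b=N$. By (a) of Section~\ref{S22} it annihilates
$\Gamma^i\theta_p^{n,m}(1)$ too.

\begin{lemma}\label{L31}
Let $a+b=N$ be even, with $0\le a\le b$. If $Z_a\otimes Z_b$ acts by a
character on a nonzero subquotient of a $U(\frakg)/I$-module, then this
character has the form \eqref{eq1} or \eqref{eq2}.
\end{lemma}

\begin{proof}
Let $\iota_a,\iota_b:U(\frakg')\to\calD$ be given by \eqref{eq3} on the
two blocks of rows. Their images commute, and
$\iota_aY+\iota_bY\in\frakg'\calD$ for $Y\in\frakg'$. Hence
\[
\iota_a(Y_1\cdots Y_j)\equiv(-1)^j\iota_b(Y_j\cdots Y_1)
\pmod{\frakg'\calD}.
\]
The antipode fixes $Z'$, because $-1$ is in the Weyl group of $\frakg'$.
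So $\iota_a$ and $\iota_b$ induce the same map $Z'\to U(\frakg)/I$, and
the characters of $Z_a$ and $Z_b$ correspond under \eqref{eq5} to the same
$\xi'$. For $a\ge2p$ this is \eqref{eq1}. For $a<2p$, eliminating $\xi'$
and changing signs shows that the character of $Z_b$ is that of $Z_a$
followed by $\frac b2-p-1,\frac b2-p-2,\dots,\frac a2-p$. This is
\eqref{eq2}.
\end{proof}

From here on $(p,n,m)$ is in the stable range. Put
$\varepsilon=\rd_r^p$, a character of $K_{n,r,m'}$. On this group
$\rd_n^p=\rd_{n'}^p\varepsilon$. By (c) of Section~\ref{S22},
Theorem~\ref{T11}(ii) is thus equivalent to
$\Gamma^{pr}(\varepsilon\Theta^{n,m})\simeq\Theta^{n',m'}$. We first bound
the left side from above.

\begin{prop}\label{P32}
Suppose $m'\ge2p$.
\begin{enumerate}[(i)]
\item No $K_{n',m'}$-type of $\Theta^{n',m'}$ occurs in
$C^{pr-1}(\varepsilon\Theta^{n,m})$.
\item Every $K_{n',m'}$-type of $\Gamma^{pr}(\varepsilon\Theta^{n,m})$ has
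multiplicity one and occurs in $\Theta^{n',m'}$.
\end{enumerate}
\end{prop}

\begin{proof}
The infinitesimal character of a finite dimensional representation of
$\rO(k)$ can be written with distinct nonnegative entries in
$\frac k2+\bbZ$, and $\rho_{k-2p}$ lists the smallest such numbers. So
Lemma~\ref{L31} shows that every type in (i) or (ii) has the form
\[
F=\chi\otimes(F^{n'}_\nu\boxtimes F^{m'}_\mu),\qquad
\nu+\tfrac{n'}2\bfone_p=\mu+\tfrac{m'}2\bfone_p,
\]
for a character $\chi$ of $K_{n',m'}$. We bound its multiplicity in
$C^i(\varepsilon\Theta^{n,m})$ using (b) of Section~\ref{S22}. Let
\[
\phi:\wedge^i\frakp\otimes F\longrightarrow
\varepsilon\otimes(F^n_\kappa\boxtimes F^m_l)
\]
be a nonzero $K_{n,r,m'}$-map to a summand in \eqref{eq7}. Choose isotropic
$p$-planes $E\subset\bbC^n$ and $E'\subset\bbC^{m'}$, and elements
$\eta_E\in\frakso(n,\bbC)$ and $\eta_{E'}\in\frakso(m',\bbC)$ as in
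Section~\ref{S21}.

As an $\rO(n)\times\rO(m')$-module, the image of $\phi$ is a multiple of a
twist of $F^n_\kappa\boxtimes F^{m'}_\mu$. It therefore contains an
eigenvector of $(\eta_E,\eta_{E'})$ with eigenvalue $(|\kappa|,|\mu|)$. The
eigenvalues of $\eta_E$ on $\wedge^i\frakp$ are at most $i$, so $(*)$ gives
\[
|\kappa|\le i+|\nu|,\qquad|\mu|\le|l|.
\]
On the other hand,
\[
|\kappa|-|l|=\tfrac p2(m-n)=\tfrac p2(m'-n')+pr=|\nu|-|\mu|+pr.
\]
Hence $i\ge pr$, which proves (i).

If $i=pr$, both inequalities are equalities. Then $\phi$ restricts to a
nonzero map of top eigenspaces
\[
\wedge^{pr}(E\otimes\bbC^r)\otimes\chi\otimes S_\nu E\otimes S_\mu E'
\longrightarrow\varepsilon\otimes S_\kappa E\otimes S_lE'.
\]
Both sides are irreducible under $\GL(E)\times\GL(E')$. Thus $l=\mu$, and
$\phi$ is unique up to a scalar. So $F$ has multiplicity at most one.

Finally, $\rO(r)\times\rO(m'-2p)$ acts by $\varepsilon\chi$ on the left and
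by $\varepsilon$ on the right. So $\chi$ is trivial on $\rO(n')$, and also
on $\rO(m')$ unless $m'=2p$. In that case $n'>m'$, so $\mu_p>0$ and
$\rd_{m'}F^{m'}_\mu\simeq F^{m'}_\mu$. In all cases
$F\simeq F^{n'}_\nu\boxtimes F^{m'}_\mu$, which occurs in $\Theta^{n',m'}$.
\end{proof}

We now construct the isomorphism. Write an $N\times p$ matrix as $(x,w)$,
where $x$ has $n'$ rows and $w$ has $m'$ rows. For $h\in H$, let
$y=y(h,x)$ consist of the last $r$ rows of $h^{-1}x$.

A cochain $c\in C^i(\varepsilon\omega_{n,m})$ is an $i$-form on $H$ with
values in distributions. Replace it by the form $h\mapsto h\cdot c(h)$.
This identifies $C^i(\varepsilon\omega_{n,m})$ with the space of finite
sums
\[
\sum\varphi\cdot P\bigl(\delta(y)\delta(w)\bigr),\qquad
\varphi\text{ an $H$-finite $i$-form on $H$},\quad P\in\calD,
\]
that are horizontal for the right action of $K_{n,r}$ and transform under
it by $\varepsilon$. The differential becomes the exterior derivative $d_H$
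along $H$. The group $K_{n',m'}$ acts on $h$ and $(x,w)$ simultaneously.
The algebra $\calD$ acts on the values, commuting with $d_H$, and this
action extends \eqref{eq6}. Since $\frakg'$ commutes with $H$, the natural
map
\[
\pi:C^\bullet(\varepsilon\omega_{n,m})\longrightarrow
C^\bullet(\varepsilon\Theta^{n,m})
\]
vanishes on $\frakg'\,C^\bullet(\varepsilon\omega_{n,m})$.

On $H\times\bbR^{n'\times p}$ consider the Thom current
\begin{equation}\label{eq8}
T=\delta(y)\bigwedge_{j,\alpha}dy_{j\alpha}
=\tau+\sum_{i,\alpha}dx_{i\alpha}\wedge\tau_{i\alpha}+\cdots.
\end{equation}
Here $\tau$ and $\tau_{i\alpha}$ involve no $dx$, and the omitted terms
involve at least two. The current $T$ is closed, being the pullback of a
current of top degree under the submersion $y$. The terms of $dT=0$ with no
$dx$ and with one $dx$ are
\begin{equation}\label{eq9}
d_H\tau=0,\qquad\partial_{i\alpha}\tau=d_H\tau_{i\alpha}.
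\end{equation}

We have $y(kh,kx)=y(h,x)$ for $k\in H$, and $y(hk,x)=k_2^{-1}y(h,x)$ for
$k=(k_1,k_2)\in K_{n,r}$. So $T$ is $H$-invariant and transforms by
$\varepsilon$ under $K_{n,r}$. It is horizontal because
$y_{j\alpha}\delta(y)=0$. An element $f\in\omega_{n',m'}$ is polynomial in
$x$, so it can be multiplied with $\tau$ and $\tau_{i\alpha}$. We conclude
that $f\tau$ and $f\tau_{i\alpha}$ are cochains in
$C^\bullet(\varepsilon\omega_{n,m})$, of degrees $pr$ and $pr-1$.

\begin{prop}\label{P33}
The rule $f\mapsto[\pi(f\tau)]$ defines a homomorphism of
$(\frakg,K_{n',m'})$-modules
\[
\Phi:\Theta^{n',m'}\longrightarrow\Gamma^{pr}(\varepsilon\Theta^{n,m}).
\]
It is an isomorphism if $m'\ge2p$.
\end{prop}

\begin{proof}
By \eqref{eq9}, $f\tau$ is a cocycle. The map $f\mapsto f\tau$ commutes
with $K_{n',m'}$, with multiplication by the $x_{i\alpha}$, and with all
operators in $w$. For the remaining generators of $\calD$, \eqref{eq9}
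gives
\[
\partial_{i\alpha}(f\tau)=(\partial_{i\alpha}f)\tau+d_H(f\tau_{i\alpha}).
\]
Hence $f\mapsto[f\tau]$ is $\calD$-linear. Its composite with $\pi$ kills
$\frakg'\omega_{n',m'}$, so $\Phi$ is well defined and equivariant.

Suppose $m'\ge2p$, and let $F$ be a $K_{n',m'}$-type of $\Theta^{n',m'}$.
Let $e_1,\dots,e_p$ be a basis of an isotropic $p$-plane
$E\subset\bbC^n$. Let $x_E$ be the $p\times p$ matrix of inner products of
the $e_k$ with the columns $x_\alpha$ of $x$. By \eqref{eq4} and
\eqref{eq7}, the copy of $F$ in
$(\calH_{n'}\otimes\calH^*_{m'})^{\frakgl(p)}$ contains a nonzero element
$f$ of $\bbC[x_E]\otimes\calH_{m'}^*$.

At $h=1$, the form $d_Hy_{j\alpha}$ takes the value
$\langle e,x_\alpha\rangle v_j$ on $e\otimes v\in\frakp$. So the value of
$f\tau$ at $h=1$ on a generator of $\wedge^{pr}(E\otimes\bbC^r)$ is a
nonzero multiple of
\[
f\cdot\det(x_E)^r\,\delta(y).
\]
This distribution is nonzero and lies in $\calH_n\otimes\calH^*_m$. It is
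$\frakgl(p)$-invariant, because $f$ is, and because
$\det(x_E)^r\delta(y)$ is unchanged by the right action of the identity
component of $\GL(p,\bbR)$. By \eqref{eq7} its image in $\Theta^{n,m}$ is
nonzero. Thus $\pi(f\tau)$ is a nonzero cocycle of type $F$, and by
Proposition~\ref{P32}(i) it is not a coboundary.

As $\Theta^{n',m'}$ is multiplicity free, $\Phi$ is injective. By
Proposition~\ref{P32}(ii) it is surjective.
\end{proof}

It remains to identify the annihilator. We use the general fact that, for a
dominant integral weight $\Lambda$, singular or not, the only maximal ideal
with infinitesimal character $\Lambda$ is the annihilator of the
irreducible module of highest weight $\Lambda-\rho_N$
\cite[Chapter~5]{Ja}.

\begin{prop}\label{P34}
The ideal $I$ is the maximal ideal with infinitesimal character
$\rho_N-p\bfone_{N/2}$.
\end{prop}

\begin{proof}
Since $\Theta^{n,m}\ne0$, the ideal $I$ lies in a maximal ideal $J$. By
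Lemma~\ref{L31} with $a=0$, the algebra $Z_N$ acts on $U(\frakg)/J$ by
$\rho_N-p\bfone_{N/2}$. This weight has a zero entry, so it determines the
character of the whole center. As $N\ge4p+2$, its dominant conjugate is
\[
\Lambda=(\tfrac N2-p-1,\dots,p+1,\ p,p,\ \dots,\ 2,2,\ 1,1,\ 0).
\]
So $J$ annihilates a highest weight vector $v$ of weight $\Lambda-\rho_N$.

For $1\le j\le p$, let $\gamma_j=\epsilon_i-\epsilon_{i+1}$ be the simple
root with $\Lambda_i=\Lambda_{i+1}=j$. Let $v_j,v_{-j}\in\bbC^N$ be weight
vectors of weights $\epsilon_{i+1}$ and $-\epsilon_i$. Together these
vectors span an isotropic $2p$-plane $V$, and $\wedge^2V$ is an abelian
subalgebra of $\frakg=\wedge^2\bbC^N$. Let
$\Pf\in S(\wedge^2V)\subset U(\frakg)$ be the Pfaffian of the matrix
$(v_j\wedge v_k)$.

\emph{No power of $\Pf$ lies in $J$.} The root of $v_j\wedge v_k$ has inner
product $j+k$ with $\Lambda$. The terms of $\Pf$ are indexed by the
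pairings of $\{\pm1,\dots,\pm p\}$. Every pairing except the one into the
pairs $\{j,-j\}$ contains a pair with $j+k>0$. Its term then has a positive
root vector as a factor. All factors commute, so
\[
\Pf^d\,v=\pm\prod_{j=1}^p(v_j\wedge v_{-j})^d\,v\qquad(d\ge0).
\]
Here $v_j\wedge v_{-j}$ has root $-\gamma_j$. The $\gamma_j$ are mutually
orthogonal and $\langle\Lambda-\rho_N,\gamma_j^\vee\rangle=-1$. So $v$
generates an irreducible Verma module of the corresponding
$\mathfrak{sl}(2)^p$, and $\Pf^dv\ne0$.

\emph{If $J\neq I$, then some power of $\Pf$ lies in $J$.} View $\calD$ as
the Weyl algebra of $\bbC^N\otimes W$, where $W$ is symplectic of dimension
$2p$. Symmetrization $\sigma:S(\bbC^N\otimes W)\to\calD$ is
$\rO(N)\times\Sp(W)$-equivariant. It maps the quadratic invariants of
$\Sp(W)$ onto $\frakg$, and those of $\rO(N)$ onto $\frakg'$. Apply
\eqref{eq4} with $2p$ in place of $p$, and let
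$\calH\subset S(\bbC^N\otimes W)$ be the space of harmonics. Induction on
the degree shows that $\sigma$ maps $\calH$ onto $\calD/\frakg'\calD$.

Now $J/I$ is a nonzero $\SO(N)$-submodule of
$(\calD/\frakg'\calD)^{\Sp(W)}$. By complete reducibility, some irreducible
$\SO(N)$-submodule of $\calH^{\Sp(W)}$ maps injectively into $J/I$. Since
$N>4p$, the $\rO(N)$-types of $\calH$ are irreducible under $\SO(N)$. So by
\eqref{eq4} this submodule contains a nonzero $s\in S(V\otimes W)^{\Sp(W)}$.
By the first fundamental theorem for $\Sp(W)$, $s$ is a polynomial in the
quadratic invariants. The elements of $V\otimes W$ commute in $\calD$, so
$\sigma(s)$ is the image of an element of $S(\wedge^2V)$. Hence
$J\cap S(\wedge^2V)\ne0$.

The zero set of this ideal is a proper closed $\GL(V)$-stable subset of
$\wedge^2V^*$. It therefore misses the dense orbit $\Pf\ne0$. By the
Nullstellensatz, $J$ contains a power of $\Pf$.

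The two claims together give $I=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T11}]
Suppose $m'<2p$, so that $n'\ge2p+3$. Apply Lemma~\ref{L31} to a
$K_{n',m'}$-type of $\Gamma^{pr}\theta_p^{n,m}(1)$. Its infinitesimal
character for $\rO(n')$ contains the string descending in steps of one from
$\frac{n'}2-p-1>0$ to $\frac{m'}2-p<0$. So it contains $\pm1$ or
$\pm\frac12$, and is singular. This is impossible for a finite dimensional
representation, which proves (i).

Part (ii) is Proposition~\ref{P33}, twisted by $\rd_{n'}^p$. The modules in
(iii) are nonzero and are annihilated by $I$, so (iii) follows from
Proposition~\ref{P34}. Part (iv) is a case of Lemma~\ref{L31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T12}]
In the stable range, $\theta_p^{n,r}(L(\mu))$ is the multiplicity space
$\Hom_{\rO(r')}(\mu,\theta_p^{n,r+r'}(1))$. This is proved in \cite{Lo} up
to a character, and the normalization in \cite{LMT} is chosen to make it
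exact. The group $\rO(r')$ commutes with $\rO(n+t)$ and with
$\frakso(n+r,\bbC)$, so passing to this multiplicity space commutes with
forming the complex of Section~\ref{S22}. Now apply
$\Hom_{\rO(r')}(\mu,-)$ to Theorem~\ref{T11}(i) and (ii), with $(r+r',t)$
in place of $(m,r)$.
\end{proof}

\end{document}
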